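\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bs}{\backslash}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Un}{\operatorname{U}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Tam}{\operatorname{Tam}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\whit}{\mathcal{W}}
\newcommand{\cent}{\mathcal{S}}
\newcommand{\AF}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
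\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\dg}{\hat{\mathfrak{g}}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\sprod}[2]{\left\langle#1,#2\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Whittaker--Fourier coefficients]{Whittaker--Fourier coefficients of square-integrable automorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lapid and Mao conjectured an exact formula for the Whittaker--Fourier coefficients of generic cusp forms and proved it for $\GL_m$. We extend the formula to elliptic Arthur parameters of arbitrary $\SL_2$-type. Under standard hypotheses, we show that it holds for a parameter if and only if it holds for its cuspidal support. This proves it unconditionally for the entire discrete spectrum of $\GL_m$, for all elliptic parameters of quasi-split unitary groups, and for the parameters supported on the Borel subgroup of any quasi-split group.
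\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a connected quasi-split reductive group $G$ over a number field $F$, a Borel subgroup $T\ltimes N$ and a non-degenerate character $\psi_N$ of $N(F)\bs N(\A)$. In \cite{LM}, Lapid and Mao compare the Whittaker--Fourier coefficient $\whit^{\psi_N}$ of a generic cuspidal representation $\pi$ with the Petersson inner product, which we always take with respect to the probability measure. For a large finite set of places $S$ they write
\begin{equation}\label{eq: LM}
\whit^{\psi_N}(\varphi)\overline{\whit^{\psi_N}(\varphi')}
=c_\pi^{-1}\lim_{s\to1}\frac{\Delta_G^S(s)}{L^S(s,\pi,\Ad)}\,(\varphi,\varphi')^{\psi_N}_{\pi_S}.
\end{equation}
Here $\varphi,\varphi'\in\pi$ are unramified outside $S$, the last factor is the regularized $\psi_N$-th Fourier coefficient of their matrix coefficient over $N(F_S)$, and $\Delta_G$ is the $L$-function of the dual of the motive of $G$. Their conjecture is that $c_\pi=\abs{\cent_\phi}$ when $\pi$ is the generic representation attached to an elliptic Arthur parameter $\phi$ of Ramanujan type, that is, trivial on $\SL_2(\C)$. The finite group $\cent_\phi$ is essentially the centralizer of $\phi$ modulo the center. Their main theorem is that $c_\pi=1$ for cuspidal representations of $\GL_m$.

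The conjecture is now known for unitary groups, by Morimoto \cite{Mor}, following Beuzart-Plessis--Chaudouard \cite{BPC}. For representations which are tempered at infinity it was proved by Lapid--Mao--Morimoto for symplectic and even orthogonal groups \cite{LMM} and by Ge for $G_2$ \cite{Ge}. See also \cite{LM17} for the metaplectic group and \cite{FM} for $\operatorname{GSp}_4$. All these results concern parameters of Ramanujan type. Our purpose is to remove this restriction.

For a general elliptic parameter $\phi$ the character of $N$ must be adapted to $\phi$. Let $\lambda_0$ be the image of $\operatorname{diag}(\frac12,-\frac12)\in\mathfrak{sl}_2$, conjugated to be dominant, and let $P=M\ltimes U$ be the standard parabolic subgroup which it defines. Let $\psi_\phi$ be the character of $N(\A)$ which agrees with $\psi_N$ on $N\cap M$ and is trivial on $U$. We denote by $\whit^\phi(g,\varphi)$ the part of
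\begin{equation}\label{eq: coefficient}
\int_{N(F)\bs N(\A)}\varphi(ng)\psi_\phi(n)^{-1}\ dn
\end{equation}
which has exponent $-\lambda_0$ along $P$, and we put $\whit^\phi(\varphi)=\whit^\phi(e,\varphi)$.

On forgetting the $\SL_2$, $\phi$ becomes an elliptic parameter $\phi_L$ of Ramanujan type of a Levi subgroup $L\subset M$. Let $\sigma$ be the corresponding generic cuspidal representation of $L(\A)$. Let $\dg_j$ be the $\frac j2$-eigenspace of $\lambda_0$ in the Lie algebra of $\widehat G$, viewed as a representation of ${}^LL$, and set
\begin{equation}\label{eq: adjoint}
L^S(s,\phi,\Ad)=\prod_{j\ge0}\frac{L^S(s+\frac j2,\sigma,\dg_j)}{L^S(s+\frac j2,\sigma,\dg_{j+2})}.
\end{equation}
In the space of square-integrable automorphic forms with cuspidal support $(\sigma,\lambda_0)$, let $\pi$ be the orthogonal complement of the forms with $\whit^\phi(\cdot,\varphi)\equiv0$. We will define canonical local forms $(\cdot,\cdot)^\phi_{\pi_v}$ and prove the following.

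\begin{theorem}\label{thm: intro}
Assume the conditions \textup{(A1)--(A3)} of \S\ref{sec: data}. Then $\pi\ne0$ if and only if $L(\frac12,\sigma,\dg_1)\ne0$. In this case $\pi$ is irreducible and
\begin{equation}\label{eq: main}
\whit^\phi(\varphi)\overline{\whit^\phi(\varphi')}
=c_\pi^{-1}\,L(\tfrac12,\sigma,\dg_1)\lim_{s\to1}\frac{\Delta_G^S(s)}{L^S(s,\phi,\Ad)}\,(\varphi,\varphi')^\phi_{\pi_S},
\end{equation}
where
\[
\frac{c_\pi}{\abs{\cent_\phi}}=\frac{c_\sigma}{\abs{\cent_{\phi_L}}}.
\]
If the $\SL_2$-type is even, that is if $\dg_1=0$, then on $\pi$ the functional $\whit^\phi$ is the full coefficient \eqref{eq: coefficient}.
\end{theorem}

For $\phi$ of Ramanujan type, \eqref{eq: main} is \eqref{eq: LM}. The conditions (A1)--(A3) concern the Weyl conjugates of $\sigma$, the poles of its Langlands--Shahidi $L$-functions, and a weak bound towards temperedness. They are always expected to hold. The precise statement, Theorem \ref{thm: main}, involves neither the Langlands group nor Arthur's conjectures. It yields the following unconditional results, with arbitrary ramification.

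\begin{theorem}\label{thm: cases}
The conclusions of Theorem \ref{thm: intro} hold in the following cases, with the stated constants.
\begin{enumerate}
\item $\pi$ is any irreducible representation in the discrete spectrum of $\GL_m$. Then $c_\pi=1$.
\item $G$ is a quasi-split unitary group and $\phi=\boxplus_{i=1}^k\pi_i\boxtimes\Sym^{b_i-1}$ is any elliptic parameter. Then $c_\pi=2^{k-1}$.
\item $G$ is $\Sp_n$ or the split $\SO(2n)$, $\phi$ is written as in \textup{(2)}, and the $\pi_i$ are tempered at infinity. Then $c_\pi=2^{k-1}$, except that $c_\pi=2^{k-2}$ if $G=\SO(2n)$ and $\pi$ is stable under the outer involution.
\item $G$ is any quasi-split group and $L=T$. Then $c_\pi=\abs{\cent_\phi}$.
\item $G=G_2$ and $L\ne G$. Then $c_\pi=\abs{\cent_\phi}$.
\end{enumerate}
\end{theorem}

For example, the unipotent parameter $E_8(a_7)$ gives $c_\pi=120$. We do not obtain new cases of the original conjecture for cusp forms. For $F_4$, $E_6$, $E_7$ and $E_8$ even the continuation of $L^S(s,\pi,\Ad)$ to $s=1$ is unknown in general. Nor do we learn anything about the cuspidal members of non-tempered packets, on which $\whit^\phi$ vanishes.

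The factor \eqref{eq: adjoint} occurs in the period conjectures of Ben-Zvi--Sakellaridis--Venkatesh \cite{BZSV} and Mao--Wan--Zhang \cite{MWZ}, which include degenerate Whittaker periods. When $\pi$ is trivial, \eqref{eq: main} amounts to the computation of Tamagawa numbers by Langlands and Lai \cite{Lan,Lai}. The residual spectrum was determined for $\GL_m$ by M\oe glin--Waldspurger \cite{MW89} and studied for classical groups by M\oe glin \cite{Moe}. For split $G$, $L=T$, $\sigma=1$ and spherical vectors, the residual forms were constructed in \cite{Mil,DHO}, and Kazhdan--Okounkov computed the full spectral measure \cite{KO}. In the same setting Hegde \cite{Heg} obtained these forms as regularized values of Eisenstein series. Our map $\EE$ generalizes his regularization.

The main difficulty is that many singular hyperplanes meet at $\lambda_0$, so that the norm of a residue is hard to compute by iterated residues. We take from \cite{KO} the idea that the contour integral should be read on a quotient attached to the nilpotent orbit. We implement it by inserting a Gaussian and passing to a limit, in the manner of the non-abelian localization of Witten and Jeffrey--Kirwan \cite{Wit,JK}. (A limiting process also isolates the constants in \cite{Lai}.) The contour never leaves the closed dominant chamber, so the zeros of $L$-functions play no role. Applying this limit to the section which represents the Whittaker functional of $M$, we get a vector which represents $\whit^\phi$.

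The local forms are defined in \S\ref{sec: local}. The main theorem is stated in \S\ref{sec: statement} and proved in \S\ref{sec: proof}, apart from a Gaussian integral which is evaluated in the appendix. Theorem \ref{thm: cases} is deduced in \S\ref{sec: classical} and \S\ref{sec: examples}.

\section{Whittaker forms of Langlands quotients}\label{sec: local}

\subsection{}
The notation of this subsection is used over $F$ and over its completions. Let $W$ be the Weyl group, $w_0$ its longest element and $\Gamma$ the absolute Galois group. The character $\psi_N$ comes from an $F$-splitting of $G$ and an additive character. We represent the elements of $W$ by their Tits representatives for this splitting.

Let $L$ be a standard Levi subgroup, with Weyl group $W^L$. Put $N_L=N\cap L$ and $w_L=w_0^Lw_0$. Let $W(L)$ be the set of right $W^L$-reduced $w\in W$ for which $wLw^{-1}$ is standard. Conjugation by such a $w$ is compatible with the restrictions of $\psi_N$ to $N_L$ and $N_{wLw^{-1}}$. Genericity always refers to these restrictions.

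Let $X^*(L)$ be the lattice of $F$-rational characters of $L$ and let $\aaa_L^*=X^*(L)\otimes\R$. The torus
\[
\widehat A=(Z(\widehat L)/Z(\widehat G))^\Gamma
\]
acts on $\dg$. We call its non-zero weights the \emph{weights of $L$}. They are linear forms $\alpha$ on $\aaa_L^*$, and the weight spaces $r_\alpha$ are representations of ${}^LL$. For generic $\sigma$ we have Shahidi's $L$-functions $L(s,\sigma,r_\alpha)$ \cite{Sh90}. Our convention is that twisting $\sigma$ by $\lambda$ changes $s$ to $s+\alpha(\lambda)$.

Induction is normalized. At archimedean places we use $K$-finite vectors, and pass to the smooth globalization when speaking of Whittaker functionals.

\subsection{}
For the rest of this section $F$ is local. Let $Q=L\ltimes V\subset P=M\ltimes U$ be standard parabolic subgroups. Let $\lambda_0\in\aaa_M^*$ be dominant with centralizer $\widehat M$. We assume that $w_0\lambda_0=-\lambda_0$ and that $\beta(\lambda_0)\in\frac12\Z$ for every root $\beta$ of $\widehat G$. In particular $w_M$ normalizes $M$.

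Let $\sigma$ be an irreducible unitary generic representation of $L$. The standard module theorem \cite{Vog,HM,HO} says that a standard module with a generic Langlands quotient is irreducible. Hence $\sigma=\Ind^L(\delta,\nu)$, where $\delta$ is an irreducible generic tempered representation of a standard Levi subgroup $L_1\subset L$ and $\nu\in\aaa_{L_1}^*$.

\begin{definition}\label{def: almost}
We call $\sigma$ \emph{almost tempered} if one of the following holds.
\begin{enumerate}
\item $\abs{\beta(\nu)}<1$ for all roots $\beta$ of $\widehat G$, and $\abs{\beta(\nu)}<\frac12$ whenever $\beta(\lambda_0)=\frac12$.
\item $G$ is a classical or general linear group and, in the standard representation of $\widehat G$, the eigenvalues of $\lambda_0$ lie in $\frac12\Z$ and those of $\nu$ lie in $(-\frac12,\frac12)$.
\end{enumerate}
\end{definition}

View $f\in\Ind_Q^G(\sigma,\lambda_0)$ as a function with values in the unitary representation $\Ind^M\sigma$, and let $f_\lambda$ be the standard section through $f$. Set
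\[
\MM f(g)=\Big[\prod_{\alpha(\lambda_0)=\frac12}L(\alpha(\lambda),\sigma,r_\alpha)^{-1}\int_Uf_\lambda(w_Mug)\ du\Big]_{\lambda=\lambda_0}.
\]
The following lemma shows that this is defined by analytic continuation.

\begin{lemma}\label{lem: local}
Suppose that $\sigma$ is almost tempered.
\begin{enumerate}
\item The factors $L(s,\sigma,r_\alpha)$ have no pole with $\Re s\ge1$. For $w\in W(L)$, the intertwining operator $M(w,\lambda)$ divided by $\prod_{\alpha>0,\,w\alpha<0}L(\alpha(\lambda),\sigma,r_\alpha)$ is holomorphic at $\lambda_0$, as is each of its rank one factors.
\item For each irreducible summand $\tau'$ of $\Ind^M\sigma$, the kernel of $\MM$ on $\Ind_P^G(\tau',\lambda_0)$ is the unique maximal proper subrepresentation.
\end{enumerate}
\end{lemma}

\begin{proof}
The factor $L(s,\sigma,r_\alpha)$ is the product of the $L(s+\beta(\nu),\delta,r_\beta)$ over the weights $\beta$ of $L_1$ above $\alpha$. Tempered $L$-factors are holomorphic for $\Re s>0$ \cite{Sh90,HO}. This gives the first assertion.

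For parabolic subgroups $R,R'$ with Levi subgroup $L_1$, let $\NN_{R'|R}(\mu)$ be the standard operator $\Ind_R(\delta,\mu)\to\Ind_{R'}(\delta,\mu)$ divided by $\prod_\beta L(\beta(\mu),\delta,r_\beta)$. Here $\beta$ runs over the weights which are positive for $R$ and negative for $R'$. We claim that it is holomorphic where all $\Re\beta(\mu)>-1$, and bijective where all $\abs{\Re\beta(\mu)}<1$.

We may assume that $R$ and $R'$ are adjacent. For $\Re\beta(\mu)>0$ the operator is a non-zero multiple of a convergent integral. By \cite[Theorem 3.5]{Sh90} the local coefficient is
\[
\prod_\beta L(1-\beta(\mu),\delta,r_{-\beta})/L(\beta(\mu),\delta,r_\beta)
\]
up to a unit. So in the strip $\abs{\Re\beta(\mu)}<1$ our operator is, up to a unit, the one which preserves Whittaker functionals. That operator is unitary on the imaginary axis. In the right half of the strip its image is generic, so it is bijective by the standard module theorem. In the left half it is the inverse of the opposite operator. The claim follows.

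Now let $R$ be standard and $\mu=\nu+\lambda_0$. Then $\beta(\mu)>-1$ for all $\beta>0$, which proves (1). Choose $R_1$ for which $\mu$ is dominant. The weights separating $R$ from $R_1$ satisfy $\abs{\beta(\mu)}<1$. Hence $\NN_{R|R_1}$ and $\NN_{\bar R|\bar R_1}$ are bijective at $\mu$, and
\[
\NN_{\bar R|R}\,\NN_{R|R_1}=\NN_{\bar R|\bar R_1}\,\NN_{\bar R_1|R_1}.
\]
Let $M_\mu$ be the Levi subgroup defined by $\mu$. Up to bijective factors, $\NN_{\bar R|R}$ is $\MM$, and $\NN_{\bar R_1|R_1}$ is the Langlands operator of a direct sum of standard modules, one for each summand of $\Ind^{M_\mu}\delta$. Thus the quotient of $\Ind_Q^G(\sigma,\lambda_0)$ by $\ker\MM$ is its maximal semisimple quotient, and it has the same length as $\Ind^{M_\mu}\delta$. The same argument inside $M$ shows that $\Ind^M\sigma$ has the same length as $\Ind^{M\cap M_\mu}\delta$.

Part (2) follows once we know that these two lengths agree. In the first case of Definition \ref{def: almost} we have $M_\mu\subset M$. In the second, a coordinate of $\mu$ vanishes only if that of $\lambda_0$ does, so the classical factor of $M_\mu$ lies in $M$. The other factors are general linear groups, for which tempered induction is irreducible.
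\end{proof}

\subsection{}\label{sec: form}
Assume that $\sigma$ is almost tempered. Let $\tau$ be the unique generic summand of $\Ind^M\sigma$ and let
\[
p:\Ind_P^G(\tau,\lambda_0)\to\pi
\]
be the irreducible quotient. Suppose that $\pi$ carries an invariant inner product. We pair $\Ind_P^G(\tau,\lambda_0)$ with $\Ind_P^G(\tau,-\lambda_0)$ by
\[
\sprod f{f'}=\int_U(f(w_Mu),f'(w_Mu))_\tau\ du,
\]
and let $p^*:\pi\to\Ind_P^G(\tau,-\lambda_0)$ be the adjoint of $p$. Write $(\cdot,\cdot)^{\psi_N}_\tau$ for the Hermitian version of the regularized integral over $N_M$ of \cite[\S2]{LM}.

\begin{definition}
For $x=pf$ and $x'$ in $\pi$ we set
\[
(x,x')^\phi_\pi=\big(\MM f(e),\,(p^*x')(e)\big)^{\psi_N}_\tau.
\]
\end{definition}

By Lemma \ref{lem: local} this is independent of $f$. It is unchanged if we rescale $p$, the inner product on $\tau$ or the measure on $U$. So it depends only on the inner product on $\pi$, the measure on $N_M$ and the fixed Whittaker data. It is non-zero because $(\cdot,\cdot)_\tau^{\psi_N}$ is. For $M=G$ it is the form of \cite{LM}.

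\begin{remark}
If $\sigma$ is tempered then, by Langlands's description of the asymptotics of matrix coefficients, $L(\frac12,\sigma,\dg_1)(x,x')^\phi_\pi$ is the regularized Fourier coefficient over $N_M$ of the leading term along $P$ of $g\mapsto(\pi(gw_M)x,x')$. We will not need this.
\end{remark}

Let $J$ be the Jacquet integral from $\Ind^M\sigma$ to the twisted Jacquet module of $\sigma$. If the inner product on $\tau$ is given by integration over the big cell then
\begin{equation}\label{eq: descent}
(y,y')_\tau^{\psi_N}=(Jy,Jy')_\sigma^{\psi_N}
\end{equation}
by \cite[Proposition 2.8, Remark 2.9 and \S2.5]{LM}. At an archimedean place the left-hand side is defined in \cite{LM} from the Langlands data of $\tau$. One passes to $(\delta,\nu)$ by the operators preserving Whittaker functionals. These are bijective by the proof above, and they respect the invariant pairings as in \cite[\S2.5]{LM}.

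\section{The formula for Whittaker coefficients}\label{sec: statement}

\subsection{}\label{sec: data}
We return to a number field $F$. Let $A_G$ be the usual central complement of $G(\A)^1$ in $G(\A)$ and put $[G]=A_GG(F)\bs G(\A)$. Instead of an Arthur parameter we use a \emph{datum} $\phi=(L,\sigma,H,\rho)$, consisting of the following.
\begin{itemize}
\item A standard parabolic subgroup $Q=L\ltimes V$ and an irreducible generic space $\sigma$ of cusp forms on $[L]$ for which $c_\sigma$ is defined. That is, $L^S(s,\sigma,\Ad)$ has a pole of order $\dim\aaa_L^*$ at $s=1$.
\item A connected reductive subgroup $H$ of $\widehat G/Z(\widehat G)$ with maximal torus $\widehat A$. We denote its root system by $\Sigma$.
\item A homomorphism $\rho:\SL_2(\C)\to H$ whose centralizer $Z_\rho$ in $H$ is finite, such that $\lambda_0=d\rho(\operatorname{diag}(\frac12,-\frac12))$ is a dominant element of $\aaa:=X_*(\widehat A)\otimes\R=(\aaa_L^G)^*$.
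\end{itemize}
We impose three conditions.
\begin{enumerate}[({A}1)]
\item If $w\in W(L)$ normalizes $L$ then the space $w\sigma$ is equal or orthogonal to $\sigma$. The stabilizer $W_\sigma$ of $\sigma$ contains the Weyl group of $H$.
\item For each weight $\alpha$, the complete $L$-function $L(s,\sigma,r_\alpha)$ is holomorphic and non-zero at every real $s\ge1$, except that it has a simple pole at $s=1$ if $\alpha\in\Sigma$. It is holomorphic at $s=\frac12$ if $\alpha(\lambda_0)=\frac12$.
\item Each $\sigma_v$ is almost tempered.
\end{enumerate}
By (A2), $W_\sigma$ preserves $\Sigma$. By (A1), $-\lambda_0\in W_\sigma\lambda_0$, and therefore $w_0\lambda_0=-\lambda_0$. Let $P=M\ltimes U$, $\psi_\phi$ and $\dg_j$ be as in the introduction, and let $\tau_v$ and $\pi_v$ be as in \S\ref{sec: form}.

For $j=0,1$ put $\Sigma_j=\{\alpha\in\Sigma:\alpha(\lambda_0)=j\}$. Let $W_0$ be the Weyl group of $\Sigma_0$ and $W_\phi$ the stabilizer of $\lambda_0$ in $W_\sigma$. Set
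\[
n_\phi=\abs{Z_\rho}\,[W_\phi:W_0],\qquad
D_0(\lambda)=\prod_{\alpha\in\Sigma_0,\ \alpha>0}\alpha(\lambda),\qquad
D_1(\lambda)=\prod_{\alpha\in\Sigma_1}(\alpha(\lambda)-1).
\]

Fix a good maximal compact subgroup $K$ of $G(\A)$. Let $\AF_\sigma$ be the $K$-finite part of $\Ind_{Q(\A)}^{G(\A)}\sigma$. It carries the induced representations $I(\lambda)$, $\lambda\in\aaa_\C$. For $f\in\AF_\sigma$ let $E(f,\lambda)$ be the Eisenstein series. We will see that $D_1(\lambda)E(f,\lambda)$ is holomorphic at $\lambda_0$. The span of all the derivatives of these functions at $\lambda_0$ is the space of automorphic forms with cuspidal support $(\sigma,\lambda_0)$ (cf.~\cite{FS}). Let $\RR_\phi$ be its square-integrable part.

For an automorphic form $\varphi$, the coefficient \eqref{eq: coefficient} at $ag$, divided by $\delta_P(a)^{1/2}$, is an exponential polynomial in $a\in A_M$. By definition, $\whit^\phi(g,\varphi)$ is the value at $a=e$ of its part with exponent $-\lambda_0$. As in \cite{LM}, the measure on the $F_S$-points of a unipotent group is the one which gives the Tamagawa measure when the integral points outside $S$ have volume one.

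\begin{theorem}\label{thm: main}
Let $\phi$ be a datum satisfying \textup{(A1)--(A3)}, and let $\pi$ be the orthogonal complement of $\{\varphi\in\RR_\phi:\whit^\phi(\cdot,\varphi)\equiv0\}$ in $\RR_\phi$.
\begin{enumerate}
\item $\pi\ne0$ if and only if $L(\frac12,\sigma,\dg_1)\ne0$, and then $\pi\simeq\otimes_v\pi_v$.
\item In this case, for $S$ large and $\varphi,\varphi'\in\pi_S=\pi^{K^S}$, the formula \eqref{eq: main} holds with
\[
c_\pi=n_\phi\,c_\sigma.
\]
\item If $\dg_1=0$ then $\whit^\phi(g,\varphi)$ equals \eqref{eq: coefficient} for all $\varphi\in\pi$.
\end{enumerate}
\end{theorem}

The proof occupies \S\ref{sec: proof}.

\subsection{}\label{sec: parameters}
We first identify $n_\phi$. The character group of $Z(\widehat L)/Z(\widehat G)$ has a basis permuted by $\Gamma$. So this torus has trivial $\ker^1$, and its invariants under any subgroup of $\Gamma$ are connected. The long exact sequences of cohomology then give
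\begin{equation}\label{eq: ker}
\ker^1(W_F,Z(\widehat G))\simeq\ker^1(W_F,Z(\widehat L)),
\end{equation}
where $\ker^1$ denotes the locally trivial classes.

Let $\phi:\mathcal L\times\SL_2(\C)\to{}^LG$ be an elliptic parameter in the sense of \cite[\S3.2]{LM}, where $\mathcal L$ is the Weil group $W_F$ or the conjectural Langlands group. Let $\cent$ be the group of $s\in\widehat G/Z(\widehat G)$ for which $x\mapsto[s,\phi(x)]$ is a locally trivial cocycle of $\mathcal L$ in $Z(\widehat G)$. Put $H=\cent^0$ and let $\rho$ be given by $\phi|_{\SL_2}$. By definition, $\cent_\phi$ is the centralizer of $\rho$ in $\cent$.

After conjugation, $\phi|_{\mathcal L}$ is an elliptic parameter $\phi_L$ of a standard Levi subgroup $L$, the torus $\widehat A$ is maximal in $H$, and $\lambda_0\in\aaa$ is dominant. In the framework of \cite{LM} one takes for $\sigma$ the generic representation attached to $\phi_L$, and $W_\sigma$ is the stabilizer of the class of $\phi_L$.

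\begin{lemma}\label{lem: centralizer}
If $W_\sigma$ is the stabilizer of the class of $\phi_L$ then $\abs{\cent_\phi}=n_\phi\abs{\cent_{\phi_L}}$.
\end{lemma}

\begin{proof}
By \eqref{eq: ker}, a locally trivial cocycle in $Z(\widehat L)$ is cohomologous to a locally trivial cocycle in $Z(\widehat G)$. It follows that
\[
C_\cent(\widehat A)/\widehat A=\cent_{\phi_L},\qquad N_\cent(\widehat A)/C_\cent(\widehat A)=W_\sigma.
\]
Let $\cent'$ be the centralizer of $\lambda_0$ in $\cent$. Its identity component is the centralizer $H_0$ of $\lambda_0$ in $H$. By Malcev's theorem, $H_0$ is transitive on the $\mathfrak{sl}_2$-triples of $\operatorname{Lie}H$ with neutral element $2\lambda_0$. Hence $\abs{\cent_\phi}=\abs{Z_\rho}[\cent':H_0]$. By the conjugacy of maximal tori,
\[
[\cent':H_0]=[N_{\cent'}(\widehat A):N_{H_0}(\widehat A)]=\abs{\cent_{\phi_L}}\abs{W_\phi}/\abs{W_0}.\qedhere
\]
\end{proof}

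Thus Theorem \ref{thm: main} gives Theorem \ref{thm: intro}.

\section{Proof of the formula}\label{sec: proof}

\subsection{Measures}
An asterisk on an $L$-function denotes its leading Laurent coefficient. We define the inner product on $\AF_\sigma$ by integrating the Petersson product of $\sigma$ over $Q(\A)\bs G(\A)$ against the quotient of the Tamagawa measures. Since $\Delta_{G,v}(1)^{-1}$ is the volume of $K_v$ for $v\notin S$, we have
\begin{equation}\label{eq: measure}
\sprod f{f'}=\frac{\Delta_L^{S,*}(1)}{\Delta_G^{S,*}(1)}\sprod f{f'}_S,\qquad f,f'\in\AF_\sigma^{K^S},
\end{equation}
where $\sprod\cdot\cdot_S$ is the integral over the big cell of $G(F_S)$, as in \S\ref{sec: form}.

On the translates of $i\aaa$ let $d\lambda$ be the measure for which $2\pi iX_*(\widehat A)$ has covolume one. Let $\Psi$ be an entire function with values in a finite-dimensional subspace of $\AF_\sigma$, rapidly decreasing in vertical strips. The pseudo-Eisenstein series
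\[
\Theta_\Psi=\int_{\Re\lambda\gg0}E(\Psi(\lambda),\lambda)\ d\lambda
\]
is rapidly decreasing on $[G]$ (cf.~\cite[II.1]{MW} and \cite[\S2.5]{BPCZ}), and
\begin{equation}\label{eq: pairing}
(E(f,\lambda),\Theta_\Psi)=\sum_{w\in W_\sigma}\sprod{M(w,\lambda)f}{\Psi(-w\bar\lambda)}.
\end{equation}

Indeed, by (A1) this is the usual unfolding \cite[II.2.1]{MW} if we use the Tamagawa measures on $[G]$ and $[L]$ and the lattice $X^*(L)/X^*(G)$. The Tamagawa number is $\Tam(G)=|\pi_0(Z(\widehat G)^\Gamma)|/|\ker^1(W_F,Z(\widehat G))|$ \cite{Lai,Kot}. From \eqref{eq: ker} and the homotopy sequence of $1\to Z(\widehat G)^\Gamma\to Z(\widehat L)^\Gamma\to\widehat A\to1$ we get
\[
[X_*(\widehat A):X^*(L)/X^*(G)]=\Tam(G)/\Tam(L).
\]
So passing to probability measures exactly compensates for the change of lattice.

\subsection{Intertwining operators}
We recall some facts from \cite[IV.1, IV.3 and IV.4]{MW}. The operator $M(w,\lambda)$ is a product of rank one operators, one for each reduced root in $V$ which $w$ makes negative. Fix a $K$-type. In the half-plane $\Re s\ge0$ a rank one operator has finitely many poles, all simple and on the positive real axis. By the Maass--Selberg relations it is bounded for $0\le\Re s\le C$, $\abs{\operatorname{Im}s}\ge1$. Finally, an Eisenstein series has the same singularities as its constant terms.

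\begin{lemma}\label{lem: poles}
For $w\in W(L)$ the operator $M(w,\lambda)\prod_{\alpha\in\Sigma_1,\ w\alpha<0}(\alpha(\lambda)-1)$ is holomorphic at $\lambda_0$. Hence so is $D_1(\lambda)E(f,\lambda)$.
\end{lemma}

\begin{proof}
A rank one factor whose root is orthogonal to $\lambda_0$ is holomorphic at $\lambda_0$. By the Gindikin--Karpelevich formula, any other factor is
\[
\prod_\alpha\frac{L(\alpha(\lambda),\sigma,r_\alpha)}{L^S(1+\alpha(\lambda),\sigma,r_\alpha)}
\]
times the local operators of Lemma \ref{lem: local}(1) at $v\in S$, where $\alpha$ runs over the weights on one ray. Now apply (A2).
\end{proof}

By a \emph{section} we mean an entire function $f$ on $\aaa_\C$ with values in a finite-dimensional subspace of $\AF_\sigma$, of polynomial growth in vertical strips. We call it \emph{good} if
\begin{itemize}
\item it vanishes to order greater than $\deg D_0$ on $W_\sigma\lambda_0\setminus\{\lambda_0\}$, and
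\item each $D_1(\lambda)M(w,\lambda)f(\lambda)$ is holomorphic, and of polynomial growth in vertical strips, for $\Re\lambda$ in the closed dominant chamber.
\end{itemize}
By the above, any section becomes good after multiplication by a suitable polynomial. This polynomial can be taken congruent to $1$ at $\lambda_0$, and to $0$ at the other points of $W_\sigma\lambda_0$, to any given order.

\subsection{The residual forms}
Fix a $W$-invariant inner product on $\aaa_T^*$, extend it bilinearly, and put
\[
g_t(\lambda)=e^{t((\lambda,\lambda)-(\lambda_0,\lambda_0))},\qquad\kappa=\abs{W_0}/\abs{Z_\rho}.
\]
For a function $\BB$ which is holomorphic near $\lambda_0$ define
\[
\partial\BB=\Big[\frac1{\abs{W_0}D_0(\lambda)}\sum_{w\in W_0}\operatorname{sgn}(w)\BB(w\lambda)\Big]_{\lambda=\lambda_0}.
\]
This is a derivative of order $\deg D_0$ at $\lambda_0$, and
\begin{equation}\label{eq: partial}
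\partial(D_0\BB)=\BB(\lambda_0).
\end{equation}

\begin{proposition}\label{prop: gauss}
\begin{enumerate}
\item Suppose that $\BB$ is holomorphic, and of polynomial growth in vertical strips, for $\Re\lambda$ in the closed dominant chamber. Then
\[
\lim_{t\to\infty}\int_{\Re\lambda\gg0}g_t(\lambda)\frac{D_0(-\lambda)}{D_1(\lambda)}\BB(\lambda)\ d\lambda=\kappa\,\partial\BB.
\]
\item Let $x\in\aaa$ satisfy $\abs x=\abs{\lambda_0}$ and $x\ne\lambda_0$. Suppose that $\BB$ is holomorphic near $\lambda_0$ and divisible by $\alpha-1$ for every $\alpha\in\Sigma_1$ with $\alpha(x)<1$. Then $\partial\BB=0$.
\end{enumerate}
\end{proposition}

We postpone the proof to the appendix. For a section $f$ and $t>0$ let $\Theta_t(f)$ be the pseudo-Eisenstein series of $g_t(\lambda)D_0(-\lambda)f(\lambda)$, and set
\[
\EE(f)=\partial\big[D_1(\lambda)E(f(\lambda),\lambda)\big].
\]

\begin{proposition}\label{prop: limit}
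If $f$ is good then $\Theta_t(f)\to\kappa\,\EE(f)$ in $L^2([G])$ as $t\to\infty$. For any section $f$, the form $\EE(f)$ depends only on $f(\lambda_0)$. The resulting map $\EE:I(\lambda_0)\to\RR_\phi$ is intertwining.
\end{proposition}

\begin{proof}
Let $f$ be good. By \eqref{eq: pairing}, $(\Theta_t(f),\Theta_{t'}(f))$ is the integral of Proposition \ref{prop: gauss} at $t+t'$, for
\[
\BB(\lambda)=\sum_{w\in W_\sigma}D_0(w\lambda)\sprod{D_1(\lambda)M(w,\lambda)f(\lambda)}{f(-w\bar\lambda)}.
\]
It therefore has a limit as $t,t'\to\infty$. So $\Theta_t(f)$ is a Cauchy family, and its limit $\Theta_\infty(f)$ has squared norm $\kappa\,\partial\BB$.

The terms with $w\lambda_0\ne-\lambda_0$ do not contribute to $\partial\BB$, because $f$ is good. If $w\lambda_0=-\lambda_0$ then $w$ preserves $\Sigma_0$, and so $D_0(w\lambda)=\pm D_0(\lambda)$. By \eqref{eq: partial} we conclude that
\begin{equation}\label{eq: vanishing}
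\Theta_\infty(f)=0\quad\text{if }f(\lambda_0)=0.
\end{equation}

Next, let $\Theta'$ be a pseudo-Eisenstein series of Paley--Wiener type with arbitrary cuspidal data. By the analogue of \eqref{eq: pairing}, Proposition \ref{prop: gauss} applies to $D_1(\lambda)(E(f(\lambda),\lambda),\Theta')$. It gives $(\Theta_\infty(f),\Theta')=\kappa(\EE(f),\Theta')$. The convolution of $\Theta_\infty(f)-\kappa\EE(f)$ with a $K$-finite test function is then of uniform moderate growth, and all its cuspidal components vanish. It is zero by \cite[I.3.4]{MW}. Hence $\Theta_\infty(f)=\kappa\EE(f)$.

An arbitrary section can be made good without changing $\EE(f)$ or $f(\lambda_0)$. So $\EE(f)$ is always square-integrable, and by \eqref{eq: vanishing} it depends only on $f(\lambda_0)$. Finally, $\EE$ commutes with the action of $I(\lambda)$ on sections.
\end{proof}

\subsection{Whittaker coefficients of Eisenstein series}
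Let $E^P$ denote the Eisenstein series formed inside $P$. For $w\in W(L)$ with $wLw^{-1}\subset M$ put
\[
\Omega_w(g,f,\lambda)=\int_{N_M(F)\bs N_M(\A)}E^P(ng,M(w,\lambda)f,w\lambda)\psi_N(n)^{-1}\ dn.
\]
We omit $g$ when $g=e$. By the functional equation of $E^P$, $\Omega_w$ depends only on the coset $W^Mw$. By the formula for the constant term \cite[II.1.7]{MW}, the coefficient \eqref{eq: coefficient} of $E(f,\lambda)$ is the sum of the $\Omega_w$ over these cosets. We write $\Omega$ for the term of the coset $W^Mw_0$, which contains $w_M^{-1}$.

For $K^S$-invariant $f$, unfolding and the Casselman--Shalika formula give \cite[Ch.~7]{Sh10}
\begin{equation}\label{eq: shahidi}
\Omega_e(f,\lambda)=J_S(f_\lambda(e))\prod_{\alpha>0,\ \alpha(\lambda_0)=0}L^S(1+\alpha(\lambda),\sigma,r_\alpha)^{-1}.
\end{equation}
Here $J_S$ is the Jacquet integral of $M(F_S)$ followed by the Whittaker coefficient of $\sigma$. It is entire in $\lambda$, and non-zero as a functional for every $\lambda$. (See \cite[Ch.~15]{Wal} for the archimedean places.) Both sides are invariant under translation of $\lambda$ by multiples of $\lambda_0$. By (A2), $\Omega_e(f,\lambda)/D_0(\lambda)$ is holomorphic at $\pm\lambda_0$, with value
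\begin{equation}\label{eq: omega}
\omega(f)=\ell^{-1}J_S(f(e)),\qquad
\ell=\prod_{\alpha>0,\ \alpha(\lambda_0)=0}L^{S,*}(1,\sigma,r_\alpha).
\end{equation}

\begin{lemma}\label{lem: whittaker}
\begin{enumerate}
\item Let $\varphi=\sum_i\partial_i[D_1(\lambda)E(f_i,\lambda)]$, where the $\partial_i$ are derivatives at $\lambda_0$. Then $\whit^\phi(\varphi)=\sum_i\partial_i[D_1(\lambda)\Omega(f_i,\lambda)]$.
\item If $\dg_1=0$ then $\whit^\phi(g,\EE f)$ is the full coefficient \eqref{eq: coefficient} of $\EE f$.
\item For $K^S$-invariant $f\in I(\lambda_0)$ we have
\[
\whit^\phi(\EE f)=\Lambda\,\ell^{-1}J_S(\MM_Sf(e)),\qquad
\Lambda=\frac{L(\frac12,\sigma,\dg_1)\prod_{j\ge2}L^{S,*}(\frac j2,\sigma,\dg_j)}{\prod_{j\ge1}L^S(1+\frac j2,\sigma,\dg_j)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In each coset choose $w\in W(L)$ so that $w\lambda_0$ is dominant for $M$. In the formula \eqref{eq: shahidi} for $w\sigma$ at $w\lambda$, only weights with $\alpha(\lambda_0)\ge0$ occur. By (A2) and Lemma \ref{lem: poles},
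\begin{equation}\label{eq: holomorphic}
\Omega_w(g,f,\lambda)\prod_{\alpha\in\Sigma_1,\ w\alpha<0}(\alpha(\lambda)-1)\quad\text{is holomorphic at }\lambda_0.
\end{equation}
So we may differentiate the terms $D_1\Omega_w$ separately. The exponent of such a term is the projection of $w\lambda_0$ to $\aaa_M^*$. Comparing norms, it equals $-\lambda_0$ exactly when $w\lambda_0=-\lambda_0$, that is, when $w\in W^Mw_0$. This proves (1).

If $\dg_1=0$ then all weights are integral on $\lambda_0$. Let $w\notin W^Mw_0$ be chosen as above, and put $x=-w^{-1}\lambda_0\in\aaa$, so that $x\ne\lambda_0$. Suppose that $\alpha\in\Sigma_1$ and $w\alpha<0$. As $w\alpha$ is positive on $w\lambda_0$, it does not occur in $\widehat M$. Hence $(w\alpha)(\lambda_0)\le-1$, that is, $\alpha(x)\ge1$. By \eqref{eq: holomorphic} and Proposition \ref{prop: gauss}(2) we get $\partial[D_1\Omega_w]=0$. This proves (2).

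In the range of convergence we have $\Omega(f,\lambda)=\int_{U(\A)}\Omega_e(w_Mu,f,\lambda)\,du$, because $w_M$ preserves $\psi_N$ on $N_M$. So $\Omega(f,\lambda)$ is obtained from \eqref{eq: shahidi} on replacing $f_\lambda(e)$ by
\[
\prod_{\alpha(\lambda_0)>0}\frac{L^S(\alpha(\lambda),\sigma,r_\alpha)}{L^S(1+\alpha(\lambda),\sigma,r_\alpha)}\int_{U(F_S)}f_\lambda(w_Mu)\ du.
\]
Thus $D_1\Omega/D_0$ is holomorphic at $\lambda_0$, with the value stated in (3). Now use (1) and \eqref{eq: partial}.
\end{proof}

\subsection{A reproducing formula}
Let $\EE^*:\RR_\phi\to I(-\lambda_0)$ be the adjoint of $\EE$. It exists because $\AF_\sigma$ is admissible. The constant $n_\phi$ enters through the following identity.

\begin{proposition}\label{prop: reproducing}
For every $\varphi\in\RR_\phi$ we have $\whit^\phi(\varphi)=n_\phi^{-1}\,\omega(\EE^*\varphi)$.
\end{proposition}

\begin{proof}
Write $\varphi$ as in Lemma \ref{lem: whittaker}(1), and let $m$ exceed the orders of the $\partial_i$. Let $\AF'$ be a finite sum of $K$-isotypic subspaces of $\AF_\sigma$ containing the $f_i$. It contains $\EE^*\varphi$ and is preserved by $M(w,\lambda)$ for $w\in W_\sigma$.

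Choose a good section $\xi$ with values in $\AF'$ which vanishes to order $m$ on $W_\sigma\lambda_0\setminus\{\lambda_0\}$ and satisfies
\[
\sprod f{\xi(-\bar\mu)}=\Omega_e(f,\mu)/D_0(\mu)+O(\abs{\mu+\lambda_0}^m),\qquad f\in\AF'.
\]
This is possible because the last condition only prescribes a jet of $\xi$ at $\lambda_0$. By \eqref{eq: pairing},
\[
(\varphi,\Theta_t(\xi))=\sum_i\partial_i\Big[g_t(\lambda)\sum_{w\in W_\sigma}D_0(w\lambda)\sprod{D_1(\lambda)M(w,\lambda)f_i}{\xi(-w\bar\lambda)}\Big].
\]
The right-hand side is a polynomial in $t$, since $g_t(\lambda_0)=1$. By Proposition \ref{prop: limit} the left-hand side tends to
\[
\kappa(\varphi,\EE\xi(\lambda_0))=\kappa\,\omega(\EE^*\varphi)
\]
as $t\to\infty$. So the polynomial is constant, and we may evaluate it at $t=0$.

Only the $\abs{W_\phi}$ elements with $w\lambda_0=-\lambda_0$ contribute, and they all lie in $W^Mw_0$. By the choice of $\xi$, each of them contributes
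\[
\sum_i\partial_i\big[D_1(\lambda)\Omega_e(M(w,\lambda)f_i,w\lambda)\big]
=\sum_i\partial_i\big[D_1(\lambda)\Omega(f_i,\lambda)\big]=\whit^\phi(\varphi).
\]
It remains to note that $\abs{W_\phi}/\kappa=n_\phi$.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem \ref{thm: main}]
By \eqref{eq: omega}, $\omega$ is evaluation at $e$ followed by a non-zero Whittaker functional of $\Ind^M\sigma$. Write $\Ind^M\sigma=\tau\oplus\tau^\perp$ with $\tau=\otimes_v\tau_v$. The functional vanishes on $\tau^\perp$, and its translates separate the vectors of $\tau$. By Proposition \ref{prop: reproducing}, $\whit^\phi(\cdot,\varphi)\equiv0$ if and only if $\EE^*\varphi\in\Ind_P^G(\tau^\perp,-\lambda_0)$. Therefore
\[
\pi=\EE\big(\Ind_P^G(\tau,\lambda_0)\big).
\]
This representation is unitary and admissible, hence semisimple. By Lemma \ref{lem: local}(2) it is zero or isomorphic to $\otimes_v\pi_v$. The same lemma shows that $J_S(\MM_Sf(e))$ is not identically zero on $\Ind(\tau_S,\lambda_0)$. Since $\pi\ne0$ exactly when $\whit^\phi$ is non-zero on $\pi$, Lemma \ref{lem: whittaker} and (A2) give parts (1) and (3).

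Suppose that $\pi\ne0$. Let $p:\Ind(\tau_S,\lambda_0)\to\pi_S$ be the restriction of $\EE$, and let $\varphi=pf$. By Proposition \ref{prop: reproducing}, \eqref{eq: measure} and \eqref{eq: omega},
\[
\whit^\phi(\varphi')=\frac{\Delta_G^{S,*}(1)}{n_\phi\,\Delta_L^{S,*}(1)}\,\ell^{-1}J_S\big((p^*\varphi')(e)\big).
\]
On the other hand, \eqref{eq: LM} for $\sigma$ and \eqref{eq: descent} give
\[
J_S(y)\overline{J_S(y')}=\frac{\Delta_L^{S,*}(1)}{c_\sigma\,L^{S,*}(1,\sigma,\Ad)}\,(y,y')^{\psi_N}_{\tau_S},\qquad y,y'\in\tau_S.
\]
Combining these with Lemma \ref{lem: whittaker}(3), we obtain
\[
\whit^\phi(\varphi)\overline{\whit^\phi(\varphi')}
=\frac{\Delta_G^{S,*}(1)\,\Lambda}{n_\phi c_\sigma\abs\ell^2L^{S,*}(1,\sigma,\Ad)}\,(\varphi,\varphi')^\phi_{\pi_S}.
\]
As $\sigma$ is unitary and $r_{-\alpha}$ is dual to $r_\alpha$, we have $\abs\ell^2L^{S,*}(1,\sigma,\Ad)=L^{S,*}(1,\sigma,\dg_0)$. By \eqref{eq: adjoint},
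\[
\Lambda/L^{S,*}(1,\sigma,\dg_0)=L(\tfrac12,\sigma,\dg_1)/L^{S,*}(1,\phi,\Ad).
\]
Finally, the finiteness of $Z_\rho$ means that $\abs{\Sigma_1}=\abs{\Sigma_0}+\dim\aaa$. So $L^S(s,\phi,\Ad)$ has a pole of order $\dim\aaa_G^*$ at $s=1$, as does $\Delta_G^S(s)$. This proves \eqref{eq: main} with $c_\pi=n_\phi c_\sigma$.
\end{proof}

\section{General linear and classical groups}\label{sec: classical}

We use the following facts about unitary cuspidal representations of general linear groups \cite{JS,Sh10}. Their local exponents lie in $(-\frac12,\frac12)$. Their Rankin--Selberg, symmetric square, exterior square and Asai $L$-functions are holomorphic and non-zero at real $s\ge1$, apart from a simple pole at $s=1$ which detects the corresponding duality. Complete Rankin--Selberg $L$-functions are holomorphic at $s=\frac12$.

\subsection{}
By \cite{MW89}, an irreducible representation $\pi$ in the discrete spectrum of $[\GL_m]$ is the whole space $\RR_\phi$ for the following datum. We have $m=ab$, $L=\GL_a^b$ and $\sigma=\eta^{\otimes b}$ with $\eta$ cuspidal, while $H=\PGL_b(\C)$ and $\rho$ is principal. Conditions (A1)--(A3) follow from multiplicity one and the facts above.

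Here $\dg_1=0$, and $Z_\rho$ and $W_\phi$ are trivial. Also $c_\sigma=1$ by \cite[Theorem 4.1]{LM}. So $c_\pi=1$, which is Theorem \ref{thm: cases}(1). The $L$-function is
\[
L^S(s,\phi,\Ad)=\prod_{j=0}^{b-1}L^S(s+j,\eta\times\eta^\vee).
\]

For $\SL_m$ we take for $\sigma$ the generic constituent of the restriction of $\eta^{\otimes b}$. Again $n_\phi=1$. By \cite[Lemma 3.5]{LM}, $c_\pi=c_\sigma$ is the number of Hecke characters $\chi$ such that $\eta\otimes\chi=\eta$.

\subsection{}
Let $G$ be $\Un(n)$, $\Sp_n$ (of rank $n$) or a split special orthogonal group. Let $E$ be the splitting field of $G$. In the even orthogonal case let $\theta$ be the outer involution preserving $\psi_N$, as in \cite[\S5]{LM}. Put $\epsilon(\pi)=2$ if $G$ is even orthogonal and $\theta\pi=\pi$, and $\epsilon(\pi)=1$ otherwise.

An elliptic parameter is a formal sum
\[
\phi=\boxplus_{i=1}^k\pi_i\boxtimes\Sym^{b_i-1}
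\]
with distinct terms. Each $\pi_i$ is a (conjugate) self-dual cuspidal representation of $\GL_{n_i}(\A_E)$, which is of the type of $\widehat G$ exactly when $b_i$ is odd. We require that $\sum n_ib_i$ is the degree of the standard representation, and that $\prod\omega_{\pi_i}^{b_i}=1$ if $\widehat G$ is orthogonal.

For a cuspidal representation $\eta$ of $\GL_{n_\eta}(\A_E)$ occurring in $\phi$, put $m_\eta=\sum_{\pi_i=\eta}b_i$. Let $k_0$ be the number of $\eta$ with $m_\eta$ odd. Let $\sigma_0$ be an irreducible constituent of the descent \cite{GRS} of these $\eta$ to a classical group $G_0$. It lies in the generic spectrum, which is multiplicity free \cite[\S\S3 and 5]{LM}. Take
\[
L=\prod_\eta(\operatorname{Res}_{E/F}\GL_{n_\eta})^{\lfloor m_\eta/2\rfloor}\times G_0,\qquad
\sigma=\bigotimes_\eta\eta^{\otimes\lfloor m_\eta/2\rfloor}\otimes\sigma_0.
\]
Let $H_\eta$ be the special orthogonal group of degree $m_\eta$ if $\eta$ is of the type of $\widehat G$, and the symplectic group of degree $m_\eta$ otherwise. Let $H$ be the image of $\prod H_\eta$ in $\widehat G/Z(\widehat G)$, and let $\rho$ be given by the $\Sym^{b_i-1}$. We order the factors of $L$ so that $\lambda_0$ is dominant.

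\begin{proposition}\label{prop: classical}
This datum satisfies \textup{(A1)--(A3)}. If $\pi\ne0$ then
\[
\epsilon(\pi)c_\pi=\begin{cases}2^{k-k_0}\,\epsilon(\sigma_0)c_{\sigma_0}&k_0>0,\\2^{k-1}&k_0=0.\end{cases}
\]
\end{proposition}

\begin{proof}
By \cite{CKPSS,KK04,KK05}, the transfer of $\sigma_0$ is the isobaric sum of the $\eta$ with $m_\eta$ odd, and it respects local exponents and twisted $L$-factors at every place. This gives (A3).

The weights of $L$ are among $\pm e_i\pm e_j$, $\pm e_i$ and $\pm2e_i$. The first two kinds give products of Rankin--Selberg $L$-functions. The last kind is integral on $\lambda_0$ and gives a symmetric square, exterior square or Asai $L$-function. There is a pole at $s=1$ in the following cases: for $\pm e_i\pm e_j$ when the two blocks carry the same $\eta$; for $\pm e_i$ when $m_\eta$ is odd; and for $\pm2e_i$ when $H_\eta$ is symplectic. These are the roots of $H$, so (A2) holds.

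An element of $W(L)$ which normalizes $L$ permutes and dualizes the general linear factors. It acts on $G_0$ trivially or, in the even orthogonal case, by $\theta$. This gives (A1), except that in the even orthogonal case we need $\theta\sigma_0=\sigma_0$ when $n_\eta$ and $m_\eta>1$ are both odd. In that case the pole of $L(s,\eta\times\sigma_0)$ gives a pole at $s=1$ of the rank one operator for $\eta\otimes\sigma_0$. By the Maass--Selberg relations, this space is then not orthogonal to its conjugate $\eta\otimes\theta\sigma_0$. So $\theta\sigma_0=\sigma_0$.

Let $k_1$ be the number of $\eta$ for which $H_\eta$ is even orthogonal. The centralizer of $\rho$ in $\prod H_\eta$ has order $2^{k-k_0-k_1}$. The kernel of $\prod H_\eta\to H$ has order $2$ if $k_0=0$, and is trivial otherwise.

If $G$ is not even orthogonal then $W_\sigma$ is the product over $\eta$ of the groups of signed permutations. Each even orthogonal $H_\eta$ contributes a zero coordinate to $\lambda_0$. Hence $[W_\phi:W_0]=2^{k_1}$.

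If $G$ is even orthogonal, we count in the same way inside the full orthogonal group. There the stabilizer of $(\sigma,\lambda_0)$ has order $2^{k_1}\abs{W_0}\epsilon(\sigma_0)$, the last factor being omitted if $k_0=0$. The subgroup $W_\phi$ has index $2$ in it exactly when $\theta$ preserves the $W$-orbit of $(\sigma,\lambda_0)$, that is, when $\theta\pi=\pi$.

Since $c_\sigma=c_{\sigma_0}$ by \cite[Theorem 4.1]{LM}, the proposition follows from Theorem \ref{thm: main}.
\end{proof}

The equality $\epsilon(\sigma_0)c_{\sigma_0}=2^{k_0-1}$ is \cite[Conjecture 1.2]{LM}. It holds for all unitary groups by \cite{Mor}. It holds for symplectic and even orthogonal groups, when $\sigma_0$ is tempered at infinity, by \cite[Theorem 1.1 and Corollary 4.2]{LMM}. This proves parts (2) and (3) of Theorem \ref{thm: cases}. In part (3), temperedness is needed only for the $\eta$ with $m_\eta$ odd. For $\SO(2n+1)$ we get $c_\pi=2^{k-1}$ whenever the conjecture holds for $\sigma_0$, and in particular when $G_0$ has rank at most one.

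\section{Further examples}\label{sec: examples}

\subsection{Parameters supported on the Borel subgroup}
Let $G$ be arbitrary and let $\phi:W_F\times\SL_2(\C)\to{}^LG$ be an elliptic parameter with $\phi(W_F)\subset{}^LT$. In \S\ref{sec: parameters} we have $L=T$. By Langlands duality for tori, the class of $\phi_T$ corresponds to a unitary character $\sigma$ of $T(F)\bs T(\A)$, and $W_\sigma$ is the stabilizer of this class. This gives (A1). The Weyl group of $H$ has no non-zero fixed vector in $\aaa$, so after a twist by a character of $G(\A)/G(\A)^1$ the character $\sigma$ is trivial on $A_T$.

Each $L(s,\sigma,r_\alpha)$ is a product of $L$-functions of unitary Hecke characters. The order of its pole at $s=1$ is the dimension of the $W_F$-invariants in $r_\alpha$, which form the $\alpha$-weight space of $\operatorname{Lie}H$. This gives (A2), and (A3) is clear. Since $c_\sigma=1$ and $\cent_{\phi_T}=1$, Lemma \ref{lem: centralizer} gives $c_\pi=\abs{\cent_\phi}$. This is Theorem \ref{thm: cases}(4).

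For instance, let $G$ be split and $\phi$ trivial on $W_F$. Then $c_\pi$ is the order of the component group of a distinguished nilpotent element in the adjoint group of $\widehat G$. For $G_2(a_1)$, $F_4(a_3)$ and $E_8(a_7)$ it is $6$, $24$ and $120$.

\subsection{$G_2$}
For $G=G_2$ it remains to treat $L\simeq\GL_2$. The positive weights are multiples of a generator $\alpha$ of $X^*(\widehat A)$. According to the choice of $L$, the representations $r_\alpha,r_{2\alpha},\dots$ are
\[
\Sym^3\otimes\det{}^{-1},\ \det\qquad\text{or}\qquad\operatorname{Std},\ \det,\ \operatorname{Std}\otimes\det.
\]
By \cite{KS}, $\Sym^3\sigma$ is an isobaric sum of unitary cuspidal representations. In particular the local exponents of $\sigma$ are less than $\frac16$ in absolute value, which gives (A3). Conditions (A1) and (A2) follow as in \S\ref{sec: classical}, and a pole at $s=1$ occurs in two disjoint cases.

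If $\sigma$ has trivial central character then $\Sigma=\{\pm2\alpha\}$ and $H=\SL_2(\C)$, so $c_\pi=2$. If $L$ is of the first kind and $\sigma$ comes from the two-dimensional representation of an $S_3$-extension, then $\Sigma=\{\pm\alpha\}$ and $H=\PGL_2(\C)$, so $c_\pi=1$. By Lemma \ref{lem: centralizer} these are the orders of $\cent_\phi$. This completes the proof of Theorem \ref{thm: cases}.

\appendix

\section{A Gaussian integral}

We prove Proposition \ref{prop: gauss}. Part (1) is a case of non-abelian localization \cite{Wit,JK} in which the symplectic quotient is a point with automorphism group $Z_\rho$. We give a direct argument.

\subsection{}
Move the contour to $\lambda=(1+t^{-1})\lambda_0+iy$, $y\in\aaa$. No pole is crossed. On the new contour $\abs{g_t}\ll e^{-t\abs y^2}$ and $\abs{D_1}\ge t^{-\abs{\Sigma_1}}$. If $\BB$ vanishes to order $m$ at $\lambda_0$, the integral is therefore $O(t^{\abs{\Sigma_1}-m/2})$. So we may replace $\BB$ by a Taylor polynomial.

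The contour, $g_t$ and $D_1$ are $W_0$-invariant. After averaging we may thus assume that $\BB=D_0q$, where $q$ is a $W_0$-invariant polynomial. We must show that the limit is $\kappa q(\lambda_0)$. We move the contour to $\Re\lambda=2\lambda_0$ and write $\lambda=\lambda_0+z$ with $z=\lambda_0+iy$.

\subsection{}
The group $H$ is semisimple, and our inner product extends to an invariant form on $\hh=\operatorname{Lie}H$. Let $(X,h,Y)$ be the triple defined by $\rho$, with $h=2\lambda_0$. Let $\hh_j$ be the $j$-eigenspace of $h$ and $H_0$ the centralizer of $h$. Then $\dim\hh_0=\dim\hh_2=:d$, and the stabilizer of $X$ in $H_0$ is $Z_\rho$.

After conjugating $\rho$ by $H_0$, we can choose a compact form $\{v:v^*=-v\}$ of $\hh$ such that $*$ fixes $\aaa$ pointwise and $X^*=Y$. Let $K_0$ be the corresponding maximal compact subgroup of $H_0$ and put $\mathfrak p=\{x\in\hh_0:x^*=x\}$. We use the measures defined by the norm $\|v\|^2=(v,v^*)$. Consider
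\[
\mu:\hh_2\to\mathfrak p,\qquad\mu(v)=[v,v^*].
\]
This map is proper, because $(\lambda_0,\mu(v))=\|v\|^2$.

\begin{lemma}\label{lem: density}
The image of Lebesgue measure under $\mu$ has a smooth density near $h$. Its value at $h$ is $2^{-d}\vol(K_0)/\abs{Z_\rho}$.
\end{lemma}

\begin{proof}
If $\mu(v)=h$ then $(v,h,v^*)$ is an $\mathfrak{sl}_2$-triple. By Malcev's theorem $v=gX$ for some $g\in H_0$. Write $g=k\exp x$ with $k\in K_0$ and $x\in\mathfrak p$. The function $s\mapsto\|\exp(sx)X\|^2$ has the same derivative $2(x,h)$ at $s=0$ and at $s=1$. Its second derivative is $4\|[x,\exp(sx)X]\|^2\ge0$. Hence $[x,X]=0$, so $x=0$ and $g\in K_0$. It follows that $Z_\rho\subset K_0$ and $\mu^{-1}(h)=K_0/Z_\rho$.

At a point $v$ of this fiber, the adjoint of $d\mu$ is the injective map $x\mapsto2[x,v]$. So $h$ is a regular value. The differential of the orbit map is $ix\mapsto i[x,v]$. Thus the Jacobian in the coarea formula is $2^d$ times that of the orbit map, and the lemma follows.
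\end{proof}

\subsection{}
Extend $q$ to an $H_0$-invariant polynomial on $\hh_0$. On the contour,
\[
D_0(\lambda)D_0(-\lambda)=\prod_{\alpha\in\Sigma_0,\ \alpha>0}\alpha(y)^2,\qquad
D_1(\lambda)^{-1}=\det(\operatorname{ad}z|_{\hh_2})^{-1}=\pi^{-d}\int_{\hh_2}e^{-(z,\mu(v))}\ dv.
\]
Our measure $d\lambda$ gives the compact torus of $\widehat A$ volume one. By Weyl's integration formula for $\mathfrak p$, the integral equals
\[
\frac{\abs{W_0}}{\pi^d\vol(K_0)}\int_{\hh_2}\int_{\mathfrak p}q(\lambda_0+z)\,e^{t(z,z)-(z,\mu(v)-th)}\ dy\ dv,
\]
which converges absolutely.

Let $k_t(x)=(4\pi t)^{-d/2}e^{-\abs x^2/4t}$ be the heat kernel of $\mathfrak p$. The inner integral is $(2\pi)^d[q(\lambda_0-\nabla)k_t](\mu(v)-th)$. After the substitution $v\mapsto\sqrt t\,v$ we obtain
\[
\frac{2^d\abs{W_0}}{\vol(K_0)}\int_{\hh_2}\big[q(\lambda_0-t^{-1}\nabla)k_{1/t}\big](\mu(v)-h)\ dv.
\]
The image measure under $\mu$ has polynomial growth, so the complement of any neighborhood of $h$ makes an exponentially small contribution. Near $h$ we move the derivatives onto the smooth density, and each of them carries a factor $t^{-1}$. By Lemma \ref{lem: density} the limit is $q(\lambda_0)\abs{W_0}/\abs{Z_\rho}$. This proves part (1).

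For part (2), write $\BB=\BB_1\prod(\alpha-1)$, the product being over $\alpha\in\Sigma_1$ with $\alpha(x)<1$. We may replace $\BB_1$ by a Taylor polynomial and compute $\partial\BB$ from part (1). The integrand now has poles only along the hyperplanes $\alpha=1$ with $\alpha(x)\ge1$. So we can move the contour to $\Re\lambda=(1+\varepsilon)(\lambda_0+x)/2$. For small $\varepsilon>0$ this point has norm less than $\abs{\lambda_0}$, and the integral tends to zero. \qed

\end{document}
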